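\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The cone theorem]
{A short proof of the cone theorem for generalized log varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Ambro's Cone and Contraction Theorem, for pairs with
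arbitrary singularities, directly from the injectivity theorem of
Esnault and Viehweg on non-singular varieties.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Each step of the Minimal Model Program begins by choosing a negative
extremal ray of the cone of curves and contracting it. S.~Mori showed
that this is possible on non-singular threefolds. The cohomological
method of Y.~Kawamata, X.~Benveniste, M.~Reid, V.~V.~Shokurov and
J.~Koll\'ar covers Kawamata log terminal pairs of any dimension (see
\cite[Chapter 3]{KM}), and F.~Ambro \cite{Am} removed the restriction
on singularities altogether. We give a short proof of his theorem,
keeping his terminology:

\begin{defn}
Let $X$ be a normal variety and $B$ an effective $\R$-divisor on $X$.
If $K+B$ is $\R$-Cartier, $(X,B)$ is called a {\em generalized log
variety}. The points at which it fails to be log canonical form a
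closed subscheme $(X,B)_{-\infty}$, whose ideal is recalled in
Section~\ref{prelim}.
\end{defn}

\begin{thm}[{\cite[Theorem 0.2]{Am}}]\label{main}
Let $(X,B)$ be a projective generalized log variety in characteristic
zero. Denote by $\NE(X)_{-\infty}$ the image of $\NE((X,B)_{-\infty})$
in $\NE(X)$, and put
$$
\cN=\NE(X)_{K+B\ge 0}+\NE(X)_{-\infty}.
$$
\begin{itemize}
\item[(i)] For every face $F$ of $\NE(X)$ with $F\cap\cN=\{0\}$, there
is a projective contraction $\varphi_F:X\to X_F$ such that a curve is
mapped to a point if and only if its class lies in $F$. The restriction
of $\varphi_F$ to $(X,B)_{-\infty}$ is a closed embedding.
\item[(ii)] Let $\{R_j\}$ be the one-dimensional faces with
$R_j\cap\cN=\{0\}$. Then
$$
\NE(X)=\cN+\sum R_j.
$$
For any ample $\R$-Cartier divisor $A$, only finitely many $R_j$ are
$(K+B+A)$-negative. Hence the $R_j$ are discrete in $N_1(X)_{K+B<0}$.
\end{itemize}
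\end{thm}

The original proof is an induction in the category of quasi-log
varieties, and rests on vanishing and torsion freeness theorems for
reducible varieties with normal crossings. The simplest earlier proof
that we know, and the closest to ours, is due to O.~Fujino
\cite{F1,F2}. It stays with normal varieties and their lc centres, but
one step remains deep. One needs $H^i(W,\cO_W(L))=0$ for $i>0$ on a
minimal lc centre $W$, knowing only that $L-(K+B)$ is ample {\em on
$W$}. Fujino obtains this from the normality of $W$ and the existence of
dlt blow-ups, hence from \cite{BCHM}; the alternative that he indicates
is mixed Hodge theory on reducible varieties (\cite[2.5, 2.6]{F1},
\cite[\S 11]{F2}). The argument by subadjunction in \cite[\S 6]{FG} also
uses dlt blow-ups.

We make two changes. First, we give an elementary proof of this
vanishing (Theorem~\ref{local}). If $C$ is a general very ample divisor,
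the ideal $\cI_W+\cI_C^m$ has log canonical threshold $1/m$, and it
turns the components of $W\cap C$ into lc centres. Vanishing on the
ambient space then applies to $L+C$ on both $W$ and $W\cap C$, and
$\cO_W(L)$ is the kernel of the restriction map. As a result, we need no
minimal models, no Hodge theory on reducible varieties and no torsion
freeness theorem. Nor do we need to know that minimal lc centres are
normal, or how lc centres intersect.

Second, we replace the Rationality Theorem by an inequality on a single
ray (Theorem~\ref{bound}). It shows that each $R_j$ contains a lattice
point $z$ with $0<-(K+B)\cdot z\le\dim X+1$, so rationality and
discreteness follow together. Its proof counts the roots of a polynomial
in one variable. There is no reduction to rational boundaries, no
separate case for irrational thresholds, and no induction on the
dimension of faces.

The other ideas are known. Theorem~\ref{kollar} is proved by Koll\'ar's
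argument \cite{Ko2}, and Theorem~\ref{lift} is an easy case of
\cite[4.4]{Am} and \cite[\S 8]{F2}. The statement of Theorem~\ref{local}
is also contained in \cite[4.4]{Am}. In Theorem~\ref{bpf} we use
Shokurov's concentration method \cite{Sh} on an lc centre, as in
\cite[\S 3]{F1}. Stabilizing base loci and counting zeros of a Hilbert
polynomial come from the proof of the Rationality Theorem
\cite{Ka,Ko1}, \cite[\S 3.4]{KM}, and our construction of a rational
supporting function is the usual one. All these steps are proved below,
and the results taken for granted are listed in Section~\ref{prelim}. We
do not treat the extension of Theorem~\ref{main} to relative quasi-log
varieties \cite[5.10]{Am}.

\section{Preliminary}\label{prelim}

As in \cite{Am}, the ground field $k$ is algebraically closed of
characteristic zero (see Remark~\ref{field} for other fields). Varieties
and subvarieties are integral. From now on $(X,B)$ is a projective
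generalized log variety, and
$$
n=\dim X,\qquad \omega=K+B,\qquad X_{-\infty}=(X,B)_{-\infty}.
$$

For a projective log resolution $f:Y\to X$, write $K_Y+B_Y=f^*\omega$,
and let $B_Y^{=1}$ be the sum of the components of coefficient one. The
positive part of $B_Y^{=1}-\lfloor B_Y\rfloor$ is exceptional, so
$$
f_*\cO_Y(B_Y^{=1}-\lfloor B_Y\rfloor)\subseteq\cO_X .
$$
This is the ideal of $X_{-\infty}$. Its zero set is the image of the
components of $B_Y$ of coefficient greater than one. (The ideal itself
does not depend on $f$, but we will not need this.)

A prime divisor $E$ over $X$ has a centre $c_X(E)$, a valuation
$\ord_E$ and a log discrepancy $a(E;B)$. We have $a(E;B)\ge 0$ if
$c_X(E)\not\subseteq X_{-\infty}$. The zero set of an ideal $\fa$ is
$V(\fa)$. The base locus of a Cartier divisor $M$ is the set $\Bs|M|$,
equal to $X$ if $|M|=\emptyset$. A sheaf is {\em generated} if it is
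generated by its global sections.

We use freely resolution of singularities, the theorems of Bertini and
Serre, Kleiman's ampleness criterion, and the fact that
$\chi(W,\cO_W(D+iH))$ is a polynomial in $i$ of degree at most $\dim W$.
Beyond these, we quote three classical results. The first is our only
input from Hodge theory.

\begin{thm}[H.~Esnault, E.~Viehweg {\cite[5.1.b]{EV}}]\label{EV}
Let $Y$ be a non-singular projective variety, and $\Theta$ an
$\R$-divisor with simple normal crossings support and coefficients in
$[0,1]$. Let $M\sim_\R K_Y+\Theta$ be a Cartier divisor, and $D$ an
effective Cartier divisor whose support is contained in that of the
fractional part $\{\Theta\}$. Then
$H^i(Y,\cO_Y(M))\to H^i(Y,\cO_Y(M+D))$ is injective for all $i$.
\end{thm}

In \cite{EV} the coefficients are rational. The real case follows by
perturbing $\{\Theta\}$, since the relation $M\sim_\R K_Y+\Theta$ is
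given by linear equations with rational coefficients (cf.\
\cite[Proposition 5.1]{F2}).

\begin{thm}[T.~Fujita]\label{fujita}
Let $\mathcal A$ be an ample line bundle on a projective scheme. There
is an $m_0$ such that $\mathcal A^{m}\otimes\mathcal P$ is generated for
all $m\ge m_0$ and all nef line bundles $\mathcal P$.
\end{thm}

This is Fujita's form of Serre vanishing, combined with
Castelnuovo--Mumford regularity \cite[1.4.35, 1.8.5]{La}.

Let $\cC$ be a closed convex cone of finite dimension which contains no
line; equivalently, it has a compact base. A {\em face} is a convex
subcone $F$ such that $z,z'\in\cC$ and $z+z'\in F$ imply $z,z'\in F$. It
is the intersection of $\cC$ with the span of $F$, so it is closed. An
{\em extremal ray} is a one-dimensional face. It is {\em exposed} if it
equals $\cC\cap D^\perp$ for a linear form $D$ which is non-negative on
$\cC$.

\begin{thm}[H.~Minkowski, S.~Straszewicz {\cite[18.5, 18.6]{Ro}}]
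\label{convex}
Every element of $\cC$ is a finite sum of elements of extremal rays.
Every extremal ray is a limit of exposed rays.
\end{thm}

An ample divisor cuts out compact bases of $\NE(X)$ and of
$\NE(X_{-\infty})$. Hence $\NE(X)_{-\infty}$ is closed, and no non-zero
element of $\NE(X_{-\infty})$ maps to zero in it. A finite sum of closed
convex subcones of $\NE(X)$, such as $\cN$, is also closed. By
compactness and Kleiman's criterion, a nef $\R$-Cartier divisor $D$ with
$F=\NE(X)\cap D^\perp$ has the following properties:
\begin{itemize}
\item[(K1)] If an $\R$-Cartier divisor $G$ is positive on
$F\setminus\{0\}$, then $G+tD$ is ample for $t\gg0$.
\item[(K2)] If $F\cap\NE(X)_{-\infty}=\{0\}$, then $D|_{X_{-\infty}}$ is
ample.
\end{itemize}

\section{Clean centres}

\begin{defn}
A subvariety $W\subseteq X$ is a {\em clean centre} of $(X,B)$ if
$W\cap X_{-\infty}=\emptyset$, and either $W=X$ or $W=c_X(E)$ for some
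$E$ with $a(E;B)=0$.
\end{defn}

We create clean centres by means of ideals.

\begin{lem}\label{threshold}
Let $\fa\subset\cO_X$ be a non-zero ideal such that $V(\fa)$ is
non-empty and disjoint from $X_{-\infty}$, and let $M$ be a Cartier
divisor such that $\fa(M)$ is generated. Then
$$
c=\lct(\fa):=\inf_{c_X(E)\subseteq V(\fa)}\frac{a(E;B)}{\ord_E\fa}\ \ge 0
$$
is attained. There is a generalized log variety $(X,B')$ with
$B'\sim_\R B+cM$, such that $c_X(E)$ is a clean centre of $(X,B')$ for
every $E$ attaining the infimum.
\end{lem}

\begin{proof}
Let $f:Y\to X$ be a log resolution of $(X,B)$ and $\fa$, with
$\fa\cO_Y=\cO_Y(-N)$. Let $c_0\ge0$ be the minimum of the above ratio
over the components of $N$. Choose an integer $l>c_0$, let
$D_1,\ldots,D_l$ be the divisors of general sections of $\fa(M)$, and set
$B'=B+\frac{c_0}{l}\sum D_i$. We have $f^*D_i=N+G_i$, where the $G_i$
are general members of a free linear system. By Bertini's theorem,
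$$
B'_Y=B_Y+c_0N+\frac{c_0}{l}\sum G_i
$$
has simple normal crossings support, and it has the same components of
coefficient greater than one as $B_Y$. So $(X,B')_{-\infty}=X_{-\infty}$
as sets. For any $E$ with $c_X(E)\subseteq V(\fa)$, it follows that
$$
0\le a(E;B')\le a(E;B)-c_0\ord_E\fa .
$$
Therefore $c=c_0$, and $a(E;B')=0$ whenever $E$ attains $c$.
\end{proof}

\begin{cor}\label{base}
Let $M$ be a Cartier divisor such that $\Bs|M|$ is non-empty and
disjoint from $X_{-\infty}$. Then $\Bs|M|$ contains a clean centre of a
generalized log variety $(X,B')$, where $B'\sim_\R B+cM$ and $c\ge0$.
\end{cor}

\begin{proof}
If $|M|=\emptyset$, then $X$ is a clean centre of $(X,B)$. Otherwise,
apply Lemma~\ref{threshold} to the base ideal of $|M|$.
\end{proof}

To find new centres inside a given clean centre $W$, we use ideals
containing $\cI_W$. The next two lemmas control their sections and their
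thresholds.

\begin{lem}\label{serre}
Let $W\subseteq X$ be a subvariety and $M$ an ample $\Q$-Cartier divisor
on $X$. For $m$ large and divisible the following holds: if an ideal
$\fa$ contains $\cI_W$ and $(\fa/\cI_W)(mM)$ is generated, then
$\fa(mM)$ is generated.
\end{lem}

\begin{proof}
Take $m$ such that $\cI_W(mM)$ is generated and has $H^1=0$.
\end{proof}

A {\em model} of a clean centre $W$ is a log resolution $f:Y\to X$
together with a subvariety $T\subseteq Y$ such that $f(T)=W$, where
either $T=Y$ or $T$ is a component of $B_Y^{=1}$. Every clean centre has
a model.

\begin{lem}\label{valuation}
Let $(Y,T)$ be a model of $W$. Let $S\subset T$ be a subvariety of
codimension $r\ge1$ in $T$, lying in no component of $B_Y$ other than
$T$. For every integer $m\ge1$ there is a prime divisor $E$ over $X$ with
$$
c_X(E)=f(S),\qquad a(E;B)=r,\qquad \ord_E(\cI_W+\cI_{f(S)}^m)\ge m .
$$
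\end{lem}

\begin{proof}
We work near the generic point of $S$. Let $E_1$ be the divisor obtained
by blowing up $S$. If $T=Y$, then $B_Y=0$ there and $\cI_W=0$, so we can
take $E=E_1$.

Otherwise $B_Y=T$ there, and $a(E_1;B)=(r+1)-1=r$. Let $E_{i+1}$ be
obtained by blowing up the intersection of $E_i$ with the strict
transform of $T$. Then $a(E_{i+1};B)=a(E_i;B)+a(T;B)=r$. Each $E_i$ has
centre $S$ on $Y$, and $\ord_{E_i}\cI_W\ge\ord_{E_i}T=i$. Take $E=E_m$.
\end{proof}

\section{Vanishing theorems}

\begin{thm}\label{kollar}
Let $(Y,\Theta)$ be as in Theorem~\ref{EV}, and let $f:Y\to X$ be any
morphism. Let $M$ be a Cartier divisor with $M\sim_\R K_Y+\Theta+f^*H$,
where $H$ is an ample $\R$-Cartier divisor on $X$. Then
$H^i(X,f_*\cO_Y(M))=0$ for $i>0$.
\end{thm}

\begin{proof}
We use induction on $\dim Y$. The claim is clear if $f(Y)$ is a point.
Otherwise, let $A$ be a general member of a sufficiently ample linear
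system on $X$, and $Y'=f^*A$. Then
$f_*\cO_Y(M+Y')=f_*\cO_Y(M)\otimes\cO_X(A)$ has no higher cohomology.
Since $A$ contains no associated point of $R^1f_*\cO_Y(M)$, the sequence
$$
0\to f_*\cO_Y(M)\to f_*\cO_Y(M+Y')\to f_*\cO_{Y'}(M+Y')\to0
$$
is exact. We have $(M+Y')|_{Y'}\sim_\R K_{Y'}+\Theta|_{Y'}+f^*H|_{Y'}$.
By induction, applied to the components of $Y'$, the third sheaf has no
higher cohomology. This proves the claim for $i\ge2$.

Write $H\sim_\R\epsilon A+\sum\epsilon_jA_j$, with general very ample
divisors $A_j$ and $0<\epsilon,\epsilon_j<1$. Theorem~\ref{EV}, for the
boundary $\Theta+\epsilon Y'+\sum\epsilon_jf^*A_j$, shows that the second
map in
$$
H^1(X,f_*\cO_Y(M))\to H^1(Y,\cO_Y(M))\to H^1(Y,\cO_Y(M+Y'))
$$
is injective. The first is injective by the Leray spectral sequence. The
composition factors through $H^1(X,f_*\cO_Y(M+Y'))=0$, which settles the
case $i=1$.
\end{proof}

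\begin{thm}\label{lift}
Let $L$ be a Cartier divisor on $X$ with $L-\omega$ ample.
\begin{itemize}
\item[(i)] The map
$H^0(X,\cO_X(L))\to H^0(X_{-\infty},\cO_{X_{-\infty}}(L))$ is surjective.
\item[(ii)] Let $Z$ be a finite union of clean centres, with the reduced
structure. Then $H^0(X,\cO_X(L))\to H^0(Z,\cO_Z(L))$ is surjective, and
$H^i(Z,\cO_Z(L))=0$ for $i>0$.
\item[(iii)] A clean centre $W$ is contained in $\Bs|L|$ if and only if
$\chi(W,\cO_W(L))=0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $f:Y\to X$ be a log resolution, and let $\Sigma\le B_Y^{=1}$ be a
reduced divisor, possibly zero. Put
$\cI^\Sigma=f_*\cO_Y(B_Y^{=1}-\lfloor B_Y\rfloor-\Sigma)$. We have
$$
f^*L+B_Y^{=1}-\lfloor B_Y\rfloor-\Sigma
=K_Y+(\{B_Y\}+B_Y^{=1}-\Sigma)+f^*(L-\omega).
$$
By Theorem~\ref{kollar}, $\cI^\Sigma(L)$ has no higher cohomology. Since
$\cI^0$ is the ideal of $X_{-\infty}$, this gives (i). It also gives (ii)
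when $Z=X$, for then $\cI^0=\cO_X$.

If $Z\ne X$, choose $f$ and $\Sigma$ with $f(\Sigma)=Z$. A regular
function vanishes on $Z$ if and only if its pullback vanishes on
$\Sigma$, and no component of $\Sigma$ occurs in
$B_Y^{=1}-\lfloor B_Y\rfloor$. Thus $\cI^\Sigma=\cI^0\cap\cI_Z$. As
$\cI^0=\cO_X$ near $Z$, we obtain an exact sequence
$$
0\to\cI^\Sigma(L)\to\cI^0(L)\to\cO_Z(L)\to0,
$$
and (ii) follows. Finally, (iii) is immediate from (ii).
\end{proof}

We now show that ampleness on the centre is enough for its cohomology
to vanish.

\begin{thm}\label{local}
Let $W$ be a clean centre of $(X,B)$, and $L$ a Cartier divisor on $X$
such that $(L-\omega)|_W$ is ample. Then $H^i(W,\cO_W(L))=0$ for $i>0$.
\end{thm}

\begin{proof}
We may assume $\dim W\ge1$. Subtracting a small ample class from
$L-\omega$, we find a $\Q$-Cartier divisor $P$ on $X$ such that
$$
P|_W \text{ is ample},\qquad L-\omega-P\text{ is ample on }X.
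$$
Fix a model $(Y,T)$ of $W$. Choose a very ample divisor $C$, general in
its linear system, such that $C+P$ is ample. Then the scheme $Z=W\cap C$
is reduced and non-empty. Moreover $f^*C$ is non-singular, shares no
component with $B_Y$, and $B_Y+f^*C$ has simple normal crossings
support. For $m$ large and divisible, set
$$
\fa=\cI_W+\cO_X(-mC).
$$
The sheaf $(\fa/\cI_W)(m(C+P))\simeq\cO_W(mP)$ is generated. By
Lemma~\ref{serre}, so is $\fa(m(C+P))$.

We compute $\lct(\fa)$. The pair $(X,B+C)$ is log canonical outside
$X_{-\infty}$. So for every $E$ with centre in $V(\fa)=Z$,
$$
a(E;B)\ge\ord_EC\ge\tfrac1m\ord_E\fa .
$$
On the other hand, each component of $Z$ is the image of a component $S$
of $T\cap f^{-1}(C)$, and $\fa\subseteq\cI_W+\cI_{f(S)}^m$.
Lemma~\ref{valuation}, with $r=1$, gives a divisor $E$ with centre
$f(S)$ such that $a(E;B)=1$ and $\ord_E\fa\ge m$. Hence $\lct(\fa)=1/m$,
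and every component of $Z$ is the centre of a divisor attaining it.

By Lemma~\ref{threshold}, $Z$ is a union of clean centres of some
$(X,B')$ with $B'\sim_\R B+C+P$. Both
$$
L+C-(K+B')\sim_\R L-\omega-P
$$
and $L+C-\omega=(L-\omega-P)+(C+P)$ are ample on $X$. We may therefore
apply Theorem~\ref{lift}(ii) to $L+C$, once for $W$ and $(X,B)$, and once
for $Z$ and $(X,B')$. In the exact sequence
$$
0\to\cO_W(L)\to\cO_W(L+C)\to\cO_Z(L+C)\to0,
$$
the last two sheaves have no higher cohomology. The map between them is
surjective on global sections, since sections on $Z$ lift to $X$. The
theorem follows.
\end{proof}

\section{The cone theorem}

\begin{thm}[Base Point Free Theorem]\label{bpf}
Let $L$ be a nef Cartier divisor on $X$. Assume that $qL-\omega$ is ample
for some $q\in\R$, and that $L|_{X_{-\infty}}$ is semi-ample. Then $L$ is
semi-ample.
\end{thm}

\begin{proof}
The set $\Lambda=\bigcap_{m\ge1}\Bs|mL|$ equals $\Bs|m_0L|$ for some
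$m_0\ge1$. It is disjoint from $X_{-\infty}$ by Theorem~\ref{lift}(i).
Suppose that $\Lambda\ne\emptyset$. By Corollary~\ref{base}, there is a
generalized log variety $(X,B')$ with a clean centre
$W\subseteq\Lambda$, such that $q'L-(K+B')$ is ample for some $q'\in\R$.
Among all such choices of $B'$ and $W$, take one with $d=\dim W$
minimal.

1. {\em $L|_W$ is not numerically trivial.} By Theorem~\ref{lift}(iii),
the polynomial $\chi(W,\cO_W(mL))$ vanishes for all $m\gg0$. Hence
$\chi(W,\cO_W)=0$. If $L|_W\equiv0$, then $-(K+B')|_W$ is ample, and
Theorem~\ref{local} gives $\chi(W,\cO_W)=h^0(W,\cO_W)>0$, a
contradiction. In particular, $d\ge1$.

2. {\em We construct a smaller centre.} Fix an ample Cartier divisor $A$
and an integer $\mu>0$ such that $q'L-(K+B')-\frac n\mu A$ is ample. Some
curve in $W$ has positive degree with respect to $L$. It is a component
of an effective cycle representing a multiple of $A^{d-1}\cdot W$, so
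$L\cdot A^{d-1}\cdot W>0$. For a large integer $t$, the ample divisor
$M=tL+A$ therefore satisfies
$$
M^d\cdot W\ge t\,(L\cdot A^{d-1}\cdot W)>\mu^d .
$$

Take a model $(Y,T)$ of $W$ with respect to $(X,B')$, and a general
closed point $y\in T$. Then $x=f(y)$ is a non-singular point of $W$.
Vanishing to order $\mu m$ at $x$ imposes at most
$\mu^dm^d/d!+O(m^{d-1})$ conditions, whereas
$h^0(W,\cO_W(mM))=(M^d\cdot W)m^d/d!+O(m^{d-1})$. So for $m\gg0$ there is
a non-zero section $s$ of $\cO_W(mM)$ of order at least $\mu m$ at $x$.
Let $\fa\subset\cO_X$ be the ideal of the subscheme $\{s=0\}$ of $W$.
Then
$$
x\in V(\fa)\subsetneq W,\qquad \fa\subseteq\cI_W+\fm_x^{\mu m},
\qquad (\fa/\cI_W)(mM)\simeq\cO_W .
$$
By Lemma~\ref{serre}, we may assume that $\fa(mM)$ is generated. Let $c$
be the threshold of $\fa$ with respect to $(X,B')$.
Lemma~\ref{valuation}, for $S=\{y\}$, gives $c\le n/(\mu m)$. By
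Lemma~\ref{threshold}, $V(\fa)$ contains a clean centre of some $(X,B'')$
with $B''\sim_\R B'+cmM$. The divisor
$$
(q'+cmt)L-(K+B'')\sim_\R q'L-(K+B')-cmA
$$
is ample, because $cm\le n/\mu$. This contradicts the minimality of $d$.
\end{proof}

\begin{thm}\label{bound}
Let $R=\R_{\ge0}z$ be an exposed ray of $\NE(X)$ with $R\cap\cN=\{0\}$.
If $H$ is a Cartier divisor with $H\cdot z>0$, then
$$
-\omega\cdot z\le(n+1)\,H\cdot z .
$$
\end{thm}

\begin{proof}
Write $R=\NE(X)\cap D^\perp$, where $D$ is a nef $\R$-Cartier divisor. By
Dirichlet's approximation theorem, there are Cartier divisors $D_j$ and
integers $t_j\to\infty$ such that $D_j-t_jD\to0$ in $N^1(X)$. In
particular $D_j\cdot z\to0$. By Theorem~\ref{fujita}, there is a Cartier
divisor $A$ such that $\cO_X(A)\otimes\mathcal P$ is generated for every
nef line bundle $\mathcal P$ on $X$ or on $X_{-\infty}$. Since ampleness
is an open condition, (K1) and (K2) show that for each fixed
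$\R$-Cartier divisor $G$, the following hold when $j\gg0$:
\begin{itemize}
\item[(a)] If $G\cdot z>0$, then $D_j+G$ is ample.
\item[(b)] If $G$ is Cartier and $G\cdot z>A\cdot z$, then
$\cO_X(D_j+G)$ is generated.
\item[(c)] If $G$ is Cartier, then $\cO_{X_{-\infty}}(D_j+G)$ is
generated.
\end{itemize}
Suppose that $(n+1)H\cdot z<-\omega\cdot z$, and define
$$
\Lambda=\bigcap\,\{\Bs|M|\ ;\ M\text{ Cartier},\ M\cdot z<0\}.
$$

1. {\em $\Bs|D_j-H|=\Lambda$ for $j\gg0$.} The left side contains
$\Lambda$, since $(D_j-H)\cdot z<0$. By the Noetherian property,
$\Lambda=\bigcap_{i=1}^r\Bs|M_i|$ for finitely many $M_i$ with
$M_i\cdot z<0$. This remains true for positive multiples of the $M_i$, so
we may assume $(-H-M_i)\cdot z>A\cdot z$. By (b), $\cO_X(D_j-H-M_i)$ is
generated for $j\gg0$. Hence $\Bs|D_j-H|\subseteq\Bs|M_i|$ for all $i$.

2. {\em $\Lambda$ contains a clean centre.} Fix $M=D_{j_0}-H$ with
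$j_0\gg0$, so that $M\cdot z<0$ and $\Bs|M|=\Lambda$. As $M$ is not nef,
$\Lambda\ne\emptyset$. By (a), $M-\omega$ is ample, so (c) and
Theorem~\ref{lift}(i) give $\Lambda\cap X_{-\infty}=\emptyset$. By
Corollary~\ref{base}, $\Lambda$ contains a clean centre $W$ of some
$(X,B')$ with $\omega':=K+B'\sim_\R\omega+cM$ and $c\ge0$. The size of
$c$ plays no role, since $\omega'\cdot z\le\omega\cdot z$ in any case.

3. {\em We count roots.} Consider the polynomials
$$
p_j(i)=\chi(W,\cO_W(D_j+iH)),
$$
of degree at most $n$ in $i$. Fix an integer $m>0$ with
$mH\cdot z>A\cdot z$. For each of the finitely many values
$i\in\{-1,\ldots,-(n+1),m\}$ we have $(iH-\omega')\cdot z>0$. By (a),
$D_j+iH-\omega'$ is ample for $j\gg0$, and Theorem~\ref{lift}(iii)
applies to $(X,B')$ and $D_j+iH$.

For $i=-1,\ldots,-(n+1)$ and $j\gg0$, the divisor $D_j+iH$ is negative on
$z$. Its base locus contains $\Lambda\supseteq W$, so $p_j(i)=0$. Thus
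$p_j$ has $n+1$ roots and vanishes identically. But $\cO_X(D_j+mH)$ is
generated by (b), so $p_j(m)\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (ii). Let $\Gamma\subset N_1(X)$ be the lattice of classes
which have integral intersection with all Cartier divisors.

(1) An extremal ray of $\NE(X)$ either lies in $\cN$ or is one of the
$R_j$. So $\NE(X)=\cN+\sum R_j$ by Theorem~\ref{convex}.

(2) Assume that $R_j=\R_{\ge0}z_j$ is exposed. We have
$\omega\cdot z_j<0$. By Theorem~\ref{bound}, the non-zero subgroup
$\{H\cdot z_j\ ;\ H\text{ Cartier}\}$ of $\R$ is discrete. We rescale
$z_j$ so that this subgroup is $\Z$. Applying Theorem~\ref{bound} to an
$H$ with $H\cdot z_j=1$, we obtain
$$
z_j\in\Gamma,\qquad 0<-\omega\cdot z_j\le n+1 .
$$
If $A$ is ample and $(\omega+A)\cdot z_j<0$, then $z_j$ is a lattice
point of the compact set $\{z\in\NE(X)\ ;\ A\cdot z\le n+1\}$. So only
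finitely many exposed $R_j$ are $(\omega+A)$-negative.

(3) Every $R_j$ is exposed. Indeed, $R_j$ is $(\omega+A)$-negative for a
small ample $A$, and it is a limit of exposed rays by
Theorem~\ref{convex}. Since $\cN$ is closed, these rays are eventually
outside $\cN$ and $(\omega+A)$-negative. By (2) they then belong to a
finite set, which must contain $R_j$. This proves (ii).

(4) Let $F$ be as in (i). We show that $F=\NE(X)\cap L^\perp$ for a nef
Cartier divisor $L$. By compactness, there is an ample $\R$-Cartier
divisor $A$ such that $\omega+A$ is negative on $F\setminus\{0\}$. The
extremal rays of $F$ are among the $R_j$. So the span $U$ of $F$ is
defined over $\Q$, by (2) and (3). Put
$$
\cC=\NE(X)_{\omega+A\ge0}+\NE(X)_{-\infty}+{\sum}'R_j,
$$
where $\sum'$ runs over the finitely many $(\omega+A)$-negative $R_j$
which are not contained in $F$. The cone $\cC$ is closed, and
$\NE(X)=F+\cC$ by (1). The face $F$ meets each summand of $\cC$ only in
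$0$, hence $U\cap\cC=F\cap\cC=\{0\}$. Separating $U$ from a compact base
of $\cC$, we find an element of $U^\perp\subseteq N^1(X)$ which is
positive on $\cC\setminus\{0\}$. This is an open condition in the
rational subspace $U^\perp$, so it is satisfied by a Cartier divisor $L$,
as required.

(5) By (K1) and (K2), $qL-\omega$ is ample for $q\gg0$, and
$L|_{X_{-\infty}}$ is ample. By Theorem~\ref{bpf}, $L$ is semi-ample. For
$m$ large and divisible, $|mL|$ defines a morphism $\varphi_F:X\to X_F$
onto a projective variety, with $(\varphi_F)_*\cO_X=\cO_{X_F}$. It
contracts exactly the curves on which $L$ has degree zero, that is, those
whose class lies in $F$. For such $m$, $\cO_{X_{-\infty}}(mL)$ is very
ample, and all its sections lift to $X$ by Theorem~\ref{lift}(i).
Therefore $\varphi_F$ restricts to a closed embedding of $X_{-\infty}$.
This proves (i).
\end{proof}

\begin{rem}\label{field}
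The proof works over any field $k$ of characteristic zero.
Theorems~\ref{EV} and~\ref{fujita} descend from the algebraic closure,
and general members of linear systems exist because $k$ is infinite. The
only change is in Step 2 of Theorem~\ref{bpf}. There the number of
conditions is multiplied by $[k(x):k]$, so one chooses $x$ first, and
then $t$ with $M^d\cdot W>[k(x):k]\,\mu^d$.
\end{rem}

\end{document}
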